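\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\rk}{rk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\Zb}{\overline{Z}}
\newcommand{\bk}[2]{\langle #1, #2 \rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem*{question*}{Question}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{The Ceresa-Zharkov class and contractions of hyperelliptic type}
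\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Corey and Li proved that the Ceresa-Zharkov class of a graph, in which the edge lengths are independent variables, is trivial exactly for graphs of hyperelliptic type. We allow arbitrary linear relations among the lengths. For every graph we determine the largest rank of a group of multitwists on which the class is torsion, and show that it is attained by a contraction of hyperelliptic type. As a consequence, the Ceresa cycle of a tropical curve has infinite order modulo algebraic equivalence whenever its periods span a rational vector space of larger dimension.
\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a smooth projective curve of genus $g\geq 2$, embedded in its Jacobian, and let $C^-$ be its image under $-1$. The \textit{Ceresa cycle} $C-C^-$ is homologically trivial. It is algebraically trivial when $C$ is hyperelliptic, but not when $C$ is very general of genus at least $3$ \cite{Ceresa}. It is natural to ask how large a family of curves with algebraically trivial Ceresa cycle can be. Upper bounds for complex curves were obtained by Collino and Pirola \cite{CP} and by Pirola and Zucconi \cite{PZ}. This paper concerns the tropical form of the question.

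Zharkov \cite{Zharkov} proved a tropical analog of Ceresa's theorem for the complete graph $K_4$. Building on \cite{CEL}, Corey and Li \cite{CL} used the Johnson homomorphism to attach to any graph $G$ its \textit{Ceresa-Zharkov class} $\bw_\tau(G)$, a polynomial with one variable for each edge. They showed that it is trivial if and only if $G$ is of hyperelliptic type. Ritter \cite{Ritter} proved the same statement for Zharkov's period. Amini, Corey and Monin \cite{ACM} placed these invariants in a tropical Abel-Jacobi theory, which Shnidman and Sweeting \cite{SS} related to curves with semistable reduction.

The theorems of Corey-Li and Ritter treat the edge lengths as independent. In a degenerating family they usually satisfy linear relations, because the local monodromy is only a subgroup $A$ of the group $\Z^{E(G)}$ of multitwists. We call $A$ \textit{Ceresa-Zharkov trivial}, respectively \textit{torsion}, if the restriction of the class to $A$ is trivial, respectively torsion; see \S\ref{sec:class}. Let $\rk(A)$ be the rank of the image of $A$ in $\mathrm{Sp}(2g,\Z)$, put $\rk(G)=\rk(\Z^{E(G)})$, and define
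\[
\mu(G)=\max\{\rk(G/S)\,:\, S\subset E(G)\text{ is a forest and } G/S \text{ is of hyperelliptic type}\}.
\]
If $G$ is $3$-edge-connected, then $\rk(A)$ is the usual rank of $A$, and $\mu(G)$ is the largest number of edges in a contraction of hyperelliptic type. Our main theorem says that no system of linear relations kills the class more efficiently than contracting edges.

\begin{theorem*}[Theorem \ref{thm:main}]
Let $G$ be a connected graph of genus $g\geq2$. Every Ceresa-Zharkov torsion subgroup $A\subset\Z^{E(G)}$ satisfies $\rk(A)\leq\mu(G)$, and equality holds for some Ceresa-Zharkov trivial subgroup.
\end{theorem*}

The case $A=\Z^{E(G)}$ gives the nontriviality statement of \cite{CL}, with infinite order in place of nontriviality. We use their triviality statement to see that the bound is attained. For a loop of $k$ loops, $\mu$ equals $k+2$, while there are $2k$ edges. For the complete graph $K_n$ it equals $g+2$, while there are $g+n-1$ edges.

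When the lengths are in general position, far fewer parameters suffice for every graph.

\begin{theorem*}[see Theorem \ref{thm:general}]
Let $G$ be $3$-edge-connected, and suppose that any $g+2$ or fewer of the coordinates are linearly independent on $A\subset \Z^{E(G)}$. Then $A$ is Ceresa-Zharkov torsion if and only if $G$ is of hyperelliptic type.
\end{theorem*}

For trivalent graphs this replaces $3g-3$ independent lengths by $g+2$. The main theorem also gives an explicit criterion for a single tropical curve.

\begin{theorem*}[Corollary \ref{cor:tropical}]
Let $\Gamma$ be a tropical curve with real edge lengths and underlying graph $G$. If the entries of its period matrix span a $\Q$-vector space of dimension greater than $\mu(G)$, then its Ceresa cycle has infinite order modulo algebraic equivalence.
\end{theorem*}

To prove the upper bound, we fix a general flow $\gamma$ on $G$ and consider the complex edge lengths in $A\otimes\C$ for which $\gamma$ has a potential. These potentials draw $G$ in an affine space. The vanishing of the class splits the space of flows according to the directions in this drawing. We then contract the edges of each direction down to a single parallel class, and show that the resulting graph has neither forbidden minor. The area formula used in the last step (Lemma \ref{lem:area}) is a discrete version of the adjoint form computation in \cite{CP}.

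The groups that we use to attain the bound assign length zero to some edges. For loops of loops the bound is also attained by a group containing positive lengths (Example \ref{ex:loops}). We do not determine the best bound for such groups in general.

\begin{question*}
If $G$ is $3$-connected and a Ceresa-Zharkov torsion group $A$ contains a vector with all coordinates positive, is $\rk(A)\leq g+1$?
\end{question*}

The paper is organized as follows. Notation and the results we need from \cite{CL} are in \S\ref{sec:background}. In \S\ref{sec:formula} we express the Ceresa-Zharkov class in terms of the graph. In \S\ref{sec:flow} we study its vanishing along a fixed flow, and as the flow varies. The theorems above are proved in \S\ref{sec:main}.

\section{Background}\label{sec:background}

\subsection{Graphs and flows}\label{sec:flows}
Let $G=(V,E)$ be a connected graph of genus $g$, with loops and parallel edges allowed. Orient each edge $e$ from $e^-$ to $e^+$. Vectors in $\C^E$ and $\C^V$ are multiplied and divided coordinatewise, and $\bk{\cdot}{\cdot}$ is the standard bilinear pairing. For $f\in\C^V$, set
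\[
df(e)=f(e^+)-f(e^-),\qquad \bar f(e)=\tfrac12\bigl(f(e^+)+f(e^-)\bigr).
\]
Let $\partial:\C^E\to\C^V$ be the adjoint of $d$. The elements of $Z=\ker\partial=H_1(G,\C)$ are \textit{flows}. A vector is \textit{exact}, that is, of the form $df$, if and only if it is orthogonal to $Z$. For $F\subset E$ we regard $\C^F$ as a subspace of $\C^E$, write $1_F$ for the indicator function, and put $g(F)=\dim(Z\cap\C^F)$. The projection of a subspace $A\subset\C^E$ to $\C^F$ is denoted by $A|_F$.

Let $b_e\in Z^*$ be evaluation at $e$. A vector $x\in\C^E$ defines a symmetric form $Q_x=\sum_e x_eb_e^2$ on $Z$, which we also view as a map $Z\to Z^*$. Thus $Q_x\omega=0$ if and only if $x\omega$ is exact. For positive $x$, the form $Q_x$ is the period matrix of the tropical curve $(G,x)$. For a subgroup or subspace $A\subset \C^E$, let $\rk(A)$ be the dimension of the span of $\{Q_x:x\in A\}$.

If $G$ is $3$-edge-connected, then $x\mapsto Q_x$ is injective. Indeed, by Menger's theorem each edge is the only common edge of two cycles. Contracting a forest preserves both $Z$ and $3$-edge-connectivity.

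Fix a rooted spanning tree. Let $z_e\in Z$ be the fundamental cycle of $e$, with $z_e=0$ for edges of the tree. For $v\in V$, let $P_v=P_v(x)\in Z^*$ be the signed sum of the vectors $x_eb_e$ along the tree path from the root to $v$. Then
\begin{equation}\label{eq:P}
P_{e^+}-P_{e^-}=x_eb_e-Q_xz_e .
\end{equation}

Let $L_k$ be the cycle of length $k$ with all edges doubled. A tropical curve is \textit{of hyperelliptic type} if its Jacobian is that of a hyperelliptic tropical curve. By \cite[Theorem 1.1]{Corey}, this holds if and only if the underlying graph has no $K_4$ or $L_3$ minor. We use the same term for any connected graph without these minors.

\subsection{The Ceresa-Zharkov class}\label{sec:class}
Let $g\geq 2$. Realize $G$ as the dual graph of a system of disjoint curves $\ell_e$ that cut a closed surface $\Sigma_g$ into planar pieces. Let $T_e$ be the Dehn twist about $\ell_e$, and put $T^x=\prod_eT_e^{x_e}$ for $x\in\Z^E$. The curves span a Lagrangian $Y$ in $H=H_1(\Sigma_g,\Z)$. After choosing a Lagrangian complement, we may identify
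\[
H=H_1(G,\Z)\oplus Y,\qquad Y=H^1(G,\Z)\subset Z^*,\qquad [\ell_e]=b_e,
\]
in such a way that $T^x(z,y)=(z,y+Q_xz)$. So our two definitions of $\rk(A)$ agree.

Let $L=\wedge^3H$, embed $H$ in $L$ by wedging with the intersection form, and let $J$ be the Johnson homomorphism from the Torelli group to $L/H$. Let $\tau$ be a mapping class acting as $-I$ on $H$. Following \cite[\S4.1]{CL}, consider the polynomial functions of $x$
\[
\bw_\tau(G)=(T^x-I)\sum_e x_eJ([T_e,\tau]),\qquad
\psi_G(u)=(T^x-I)\sum_e x_e(T_e-I)u\quad(u\in L/H).
\]
Changing $\tau$ changes $\bw_\tau(G)$ by an arbitrary element of $\psi_G(L/H)$; see the proof of \cite[Lemma 4.3]{CL}. A subgroup $A\subset\Z^E$ is \textit{Ceresa-Zharkov trivial} if $\bw_\tau(G)$ vanishes on $A$ for some $\tau$. It is \textit{Ceresa-Zharkov torsion} if $m\bw_\tau(G)-\psi_G(u)$ vanishes on $A$ for some $m\geq1$ and $u\in L/H$.

\begin{theorem}[{\cite[Proposition 4.4 and Theorem 5.11]{CL}}]\label{thm:CL}
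For a forest $S\subset E$, the restriction of $\bw_\tau(G)$ to $\Z^{E\setminus S}$ is $\bw_\tau(G/S)$. The group $\Z^E$ is Ceresa-Zharkov trivial if and only if $G$ is of hyperelliptic type.
\end{theorem}

\section{A formula for the Ceresa-Zharkov class}\label{sec:formula}

\subsection{The Johnson homomorphism and multitwists}
Define a quadratic map $W:\C^E\to\wedge^3Z^*$ by
\[
W(x)=\sum_{e\in E}b_e\wedge P_{e^-}(x)\wedge P_{e^+}(x).
\]
The projection $H\to Y$ induces a map $L/H\to\wedge^3Y$, which splits the natural map $\wedge^3Y\to L/H$. In particular we may view $W$ as taking values in $(L/H)\otimes\C$.

\begin{proposition}\label{prop:formula}
For each $\tau$ there is $u\in(L/H)\otimes\R$ such that $\bw_\tau(G)=\pm2W+\psi_G(u)$. Moreover, $W(x)$ depends only on $Q_x$.
\end{proposition}

\begin{proof}
Let $j:\Sigma_g\to H_\R/H$ be a piecewise smooth map inducing the identity on $H$. For a mapping class $\phi$, the maps $j\phi$ and $\phi_*j$ are homotopic. Integrating the invariant $3$-forms over a homotopy gives an element of $L\otimes\R$. Two homotopies differ by a map from $\Sigma_g\times S^1$, whose class lies in $H\subset L$, and an isotopy of $\phi$ sweeps out no volume. We obtain a map $k:\Mod(\Sigma_g)\to(L/H)\otimes\R$, and concatenating homotopies gives $k(\phi\phi')=k(\phi)+\phi_*k(\phi')$.

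For $\phi$ in the Torelli group, $k(\phi)$ is the image of the fundamental class of the mapping torus in $H_3(H_\R/H)=L$, taken modulo $H$. This equals $J(\phi)$, up to a sign fixed by the orientation conventions, by a theorem of Johnson and Hain; see \cite[\S2]{CF}. Since $\tau$ acts on $L$ as $-I$, the cocycle relation gives
\begin{equation}\label{eq:commutator}
\pm J([T_e,\tau])=2k(T_e)+(T_e-I)k(\tau).
\end{equation}

Now choose disjoint annuli $[0,1]\times\R/\Z$ around the curves $\ell_e$, on which $T^x(t,\theta)=(t,\theta+x_et)$. We may take $j(t,\theta)=tz_e+\theta b_e$ on the annulus of $e$, and assume that $j$ maps the remaining pieces of $\Sigma_g$ into $Y_\R/Y$. By \eqref{eq:P}, the difference $jT^x-T^x_*j$ lifts to the map $P:\Sigma_g\to Y_\R$ that equals $P_v(x)$ on the piece of $v$ and is affine in $t$ on each annulus. The homotopy $T^x_*j+sP$, with $0\leq s\leq 1$, gives
\begin{equation}\label{eq:k}
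k(T^x)\equiv\pm\sum_e z_e\wedge b_e\wedge\tfrac12(P_{e^-}+P_{e^+})\pmod{\wedge^3Y_\R}.
\end{equation}
The right side is linear in $x$. Applying $T^y-I$ replaces $z_e$ by $Q_yz_e$, so $(T^y-I)k(T^x)$ is bilinear in $x$ and $Q_y$. By \eqref{eq:P} it equals $\mp W(x)$ when $y=x$. Together with \eqref{eq:commutator}, this proves the formula. Since $T^x$ and $T^y$ commute, the bilinear map is symmetric, which proves the last statement.
\end{proof}

Formula \eqref{eq:k} is a topological counterpart of the formula for the tropical Ceresa class in \cite[Theorem 6.4]{ACM}.

\subsection{Null subspaces}
For $\xi=\sum_i y_i\otimes(\alpha_i\wedge\alpha_i')\in Z^*\otimes\wedge^2Z$, put
\[
W_\xi(x)=W(x)+\sum_i y_i\wedge Q_x\alpha_i\wedge Q_x\alpha_i'.
\]
A linear subspace $A\subset\C^E$ is \textit{null} if some $W_\xi$ vanishes on it.

\begin{lemma}\label{lem:null}
Being null does not depend on the rooted spanning tree. Furthermore:
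\begin{enumerate}
\item a subgroup $A\subset\Z^E$ is Ceresa-Zharkov torsion if and only if $A\otimes\C$ is null;
\item if $A$ is null, $e$ is not a loop, and $x_e$ vanishes on $A$, then $A$ is null for $G/e$;
\item if $A$ is null and $G$ is the union of two subgraphs $G_1,G_2$ meeting in one vertex, then $A|_{E(G_1)}$ is null for $G_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $g\leq2$ there is nothing to prove. The map $\psi_G$ kills wedges with at least two factors in $Y$, and sends $y\wedge\alpha\wedge\alpha'$ to $2y\wedge Q_x\alpha\wedge Q_x\alpha'$. On $\wedge^3H_1(G,\Z)$, its $\wedge^3Y$-component is homogeneous of degree $3$ in $x$. Taking quadratic parts of $\wedge^3Y$-components, we see that $A$ is null if and only if $W$ agrees on $A$ with $\psi_G(u)$ for some $u\in(L/H)\otimes\C$. By Proposition \ref{prop:formula} we may replace $W$ by $\bw_\tau(G)$, which does not involve the tree. For rational $A$ this is a rational linear system in $u$, so (1) follows.

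For (2), choose a spanning tree containing $e$. For (3), choose the common vertex as root and restrict $W_\xi(x)$ to the flows on $G_1$.
\end{proof}

We regard $W(x)$ as an alternating form on flows. For $f,h\in\C^V$, put $[f,h]=\bar f\,dh-\bar h\,df$, so that $[f,h](e)=f(e^-)h(e^+)-f(e^+)h(e^-)$. Let $p_i\in\C^V$ be a function with $dp_i=x\omega_i$ on the spanning tree. Expanding the determinants gives
\begin{equation}\label{eq:W}
W(x)(\omega_1,\omega_2,\omega_3)=\bk{\omega_1}{[p_2,p_3]}+\bk{\omega_2}{[p_3,p_1]}+\bk{\omega_3}{[p_1,p_2]}.
\end{equation}
Adding constants to the $p_i$ does not change the right side.

\begin{lemma}\label{lem:area}
Let $\gamma,\omega,\alpha$ be flows with $x\gamma=df$ and $x\omega=dh$. Then $W_\xi(x)(\gamma,\omega,\alpha)=\bk{\alpha}{[f,h]}$ for every $\xi$.
\end{lemma}

\begin{proof}
The terms involving $\xi$ vanish because $Q_x\gamma=Q_x\omega=0$. Let $p$ be the function attached to $\alpha$ in \eqref{eq:W}. Since $d(hp)=\bar h\,dp+\bar p\,dh$, we have $\bk{\gamma}{[h,p]}=-2\bk{\bar p}{x\gamma\omega}$. In the same way $\bk{\omega}{[p,f]}=2\bk{\bar p}{x\gamma\omega}$, and these two terms cancel.
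\end{proof}

\section{Null subspaces and flows}\label{sec:flow}

In this section $G$ is $3$-edge-connected and $2$-connected. By the latter we mean that $G$ has at least two vertices, no loop and no cut vertex. Fix a null subspace $A\subset \C^E$ and a $\xi$ such that $W_\xi$ vanishes on $A$. For a subspace $B\subset\C^E$ and a flow $\gamma$, write
\[
B_\gamma=\{x\in B\,:\,Q_x\gamma=0\}.
\]

\subsection{The quadratic space of a flow}
Let $\gamma$ be a nowhere zero flow. For $v\in V$, consider the functions $\eta$ on the edges at $v$ that satisfy $\partial\eta(v)=0$. Let $M_v$ be the space of these functions modulo the restriction of $\gamma$. It has dimension $\operatorname{val}(v)-2$, and it carries the nondegenerate symmetric form
\[
(\eta,\eta')_v=\partial(\eta\eta'/\gamma)(v).
\]
Let $M$ be the orthogonal sum of the $M_v$, so that $\dim M=2g-2$. Restriction embeds $\Zb=Z/\C\gamma$ in $M$. The image is isotropic, since each edge contributes twice with opposite signs. Hence $\Zb^\perp=\Zb$.

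A function $f\in\C^V$ acts on $M$ as multiplication by $f(v)$ on $M_v$. It defines a symmetric form on $\Zb$,
\[
q_f(\omega,\omega')=(f\omega,\omega')=Q_{df/\gamma}(\omega,\omega').
\]

\begin{proposition}\label{prop:projection}
There is a projection $\pi:M\to\Zb$ such that, for all $\eta,\eta'\in M$, $f\in\C^V$ and $\omega,\omega'\in Z$,
\begin{align}
(\pi\eta,\eta')+(\eta,\pi\eta')&=(\eta,\eta'),\label{eq:pi1}\\
(\pi f\omega,f\omega')-(f\omega,\pi f\omega')&=W_\xi(df/\gamma)(\gamma,\omega,\omega').\label{eq:pi2}
\end{align}
\end{proposition}

\begin{proof}
A representative of $\eta\in M$ assigns two values $\eta^\pm(e)$ to each edge, one at each end $e^\pm$. By adding a multiple of $\gamma$ at each vertex, we arrange that $\eta^+=\eta^-$ on the spanning tree. This representative is unique up to a global multiple of $\gamma$. Set $\pi_0\eta=\sum_e\frac12(\eta^+(e)+\eta^-(e))z_e$. Equation \eqref{eq:pi1} for $\pi_0$ follows from
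\[
\eta^+\eta'^+-\eta^-\eta'^-=\tfrac12(\eta^++\eta^-)(\eta'^+-\eta'^-)+\tfrac12(\eta^+-\eta^-)(\eta'^++\eta'^-).
\]

Let $x=df/\gamma$, and choose $p,p'$ with $dp=x\omega$ and $dp'=x\omega'$ on the tree. The normalized representative of $f\omega$ is $f\omega-p\gamma$. Therefore
\begin{align*}
(\pi_0f\omega,f\omega')&=\bk{\bar f\omega-\bar p\gamma}{x\omega'-dp'}\\
&=\bk{\bar fx}{\omega\omega'}-\bk{\omega}{\bar f\,dp'}-\bk{\omega'}{\bar p\,df}+\bk{\gamma}{\bar p\,dp'}.
\end{align*}
Subtracting the same expression with $\omega$ and $\omega'$ exchanged gives $W(x)(\gamma,\omega,\omega')$, by \eqref{eq:W}.

Since $Q_x\gamma=0$, the remaining terms of $W_\xi(x)(\gamma,\omega,\omega')$ have the form $\Xi(Q_x\omega,Q_x\omega')$, where $\Xi$ is an alternating form on $\Zb^*$ that depends only on $\xi$ and $\gamma$. Under $\Zb^*=M/\Zb$, the functional $Q_x\omega$ is the class of $f\omega$. So we may define $\pi$ by $(\pi\eta,\eta')=(\pi_0\eta,\eta')+\frac12\Xi(\eta,\eta')$.
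\end{proof}

Let $\pi_f$ be the endomorphism $\omega\mapsto\pi f\omega$ of $\Zb$. Define
\[
\cF=\cF(\gamma)=\{f\in\C^V\,:\,df/\gamma\in A\}.
\]
The map $f\mapsto df/\gamma$ identifies $\cF/\C$ with $A_\gamma$.

\begin{lemma}\label{lem:kernel}
Let $f,h\in\cF$. Then $\pi_f$ is self-adjoint for $q_h$. The kernel of $q_f$ is spanned by vectors whose support in $M$ lies in a single fiber of $f:V\to\C$.
\end{lemma}

\begin{proof}
By \eqref{eq:pi1}, the sum $q_h(\pi_f\omega,\omega')+q_f(\omega,\pi_h\omega')$ equals $q_{fh}(\omega,\omega')$, so it is symmetric in $\omega$ and $\omega'$. It follows that $q_h(\pi_f\omega,\omega')-q_h(\omega,\pi_f\omega')$ is symmetric in $f$ and $h$. By \eqref{eq:pi2} it vanishes for $f=h\in\cF$, and hence for all $f,h\in\cF$.

If $\omega\in\ker q_f$, then $f\omega\in\Zb^\perp=\Zb$. So $f\omega=\pi_f\omega$, and this lies in $\ker q_f$ by self-adjointness. Thus $\ker q_f$ is stable under every polynomial in $f$, including the indicator functions of its fibers.
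\end{proof}

\subsection{Varying the flow}
For $u,v\in V$, let $\cF_{uv}=\{f\in\cF:f(u)=f(v)\}$. Call a nowhere zero flow $\gamma$ \textit{general} if the following two conditions hold.
\begin{itemize}
\item[-] The spaces $\cF$, $\cF_{uv}$ and $\cF_{uv}\cap\cF_{u'v'}$ have the smallest possible dimensions.
\item[-] All submatrices of $\bigl(\partial(1_C\gamma)(v)\bigr)_{C\subset E,\,v\in V}$ have the largest possible ranks.
\end{itemize}
General flows form a dense Zariski open subset of $Z$, over which $\cF$ and the $\cF_{uv}$ are vector bundles.

For $X\subset V$, the \textit{$X$-pieces} are the classes of the equivalence relation on $E$ generated by sharing a vertex outside $X$. Each is the edge set of a connected subgraph. A flow $\omega$ has support in $X$, as an element of $M$, if and only if $\omega/\gamma$ is constant on every $X$-piece. If $f$ is constant on $X$ and $C$ is an $X$-piece, then $1_C\,df$ is exact.

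Let $\cH$ be $\cF$ or one of the $\cF_{uv}$. Two vertices are in the same \textit{level set} of $\cH$ if no function in $\cH$ separates them. We attach three objects to $\cH$:
\begin{itemize}
\item[-] the set $F_\cH$ of edges with both ends in one level set;
\item[-] the subspace $B^\cH=\{x\in A:x|_{F_\cH}=0\}$, which contains $df/\gamma$ for all $f\in\cH$;
\item[-] the span $\cS_\cH\subset\C^E$ of the functions $1_C$, where $C$ is an $X$-piece for some level set $X$.
\end{itemize}
None of these depends on the general flow $\gamma$. For $\sigma\in\cS_\cH$ and $f\in\cH$, the vector $\sigma\,df$ is exact. By Lemma \ref{lem:kernel},
\begin{equation}\label{eq:kernel}
\ker Q_{df/\gamma}\subset\cS_\cH\,\gamma\qquad\text{if $f\in\cH$ separates the level sets of $\cH$}.
\end{equation}

\begin{proposition}\label{prop:rigid}
Let $\gamma$ be general, and write $F=F_\cH$, $B=B^\cH$ and $\cS=\cS_\cH$.
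\begin{enumerate}
\item We have $\dim B=\dim B_\gamma+g-g(F)$.
\item If $\sigma\in\cS$ and $\sigma\gamma^2$ is orthogonal to $B_\gamma$, then $\partial(\sigma\gamma)\in\partial\C^F$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first prove the following claim: if $\sigma\in\cS$, $\omega\in Z$, and $(\sigma\gamma-\omega)\gamma$ is orthogonal to $B$, then $\sigma\gamma-\omega\in\C^F$.

Choose $f\in\cH$ separating the level sets, and put $x=df/\gamma$. The support of $x$ is $E\setminus F$. Given $\beta\in Z$, let $\gamma_t=\gamma+t\beta$ and extend $f$ to a holomorphic family $f_t\in\cH(\gamma_t)$ for small $t$. Then $x_t=df_t/\gamma_t$ lies in $B$, and both $x_t\gamma_t$ and $\sigma x_t\gamma_t$ are exact. Substituting $\gamma=\gamma_t-t\beta$, we get
\begin{equation}\label{eq:taylor}
0=\bk{x_t}{\sigma\gamma^2-\omega\gamma}=t^2\,Q_{\sigma x_t}(\beta,\beta)+t\,Q_{x_t}(\omega,\beta).
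\end{equation}
The coefficient of $t$ shows that $Q_x\omega=0$. By \eqref{eq:kernel}, $\omega=\sigma'\gamma$ for some $\sigma'\in\cS$. Now apply \eqref{eq:taylor} to the pair $(\sigma-\sigma',0)$. The coefficient of $t^2$ shows that $Q_{(\sigma-\sigma')x}=0$. Since $G$ is $3$-edge-connected, $(\sigma-\sigma')x=0$, which proves the claim.

By the case $\sigma=0$, the annihilator of $\{Q_y\gamma:y\in B\}$ in $Z$ is $Z\cap\C^F$. This gives (1). In (2), the functional $y\mapsto\bk{y}{\sigma\gamma^2}$ on $B$ factors through $y\mapsto Q_y\gamma$. It therefore equals $y\mapsto\bk{y}{\omega\gamma}$ for some flow $\omega$, and the claim applies.
\end{proof}

We will use (2) together with the identity
\begin{equation}\label{eq:auto}
\bk{df/\gamma}{\sigma\gamma^2}=\bk{\sigma\,df}{\gamma}=0\qquad(f\in\cH,\ \sigma\in\cS_\cH).
\end{equation}

\section{Torsion subgroups and contractions of hyperelliptic type}\label{sec:main}

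\subsection{Splitting the space of flows}\label{sec:split}
Keep the assumptions of \S\ref{sec:flow} and let $\gamma$ be general. In \S\ref{sec:split} and \S\ref{sec:minors} we also assume that
\begin{equation}\label{eq:full}
\text{no coordinate $x_e$ vanishes identically on $A_\gamma$}.
\end{equation}
Equivalently, $F_\cF=\emptyset$. Put $r=\dim A_\gamma$, and let $\Phi:V\to\cF^*$ be the evaluation map.

A \textit{direction} is a hyperplane of $\cF$ of the form $\cH=\cF_{uv}$, where $\Phi(u)\neq\Phi(v)$. An edge $e$ lies in $F_\cH$ exactly when $\cH=\cF_{e^-e^+}$. So the nonempty sets $F_\cH$ partition $E$ as $\cH$ runs over the directions. Put
\[
K_\cH=\bigcap_{f\in\cH}\ker q_f\subset\Zb .
\]
By \eqref{eq:kernel}, each element of $K_\cH$ is represented by a flow $\rho\gamma$ with $\rho\in\cS_\cH$.

\begin{lemma}\label{lem:dims}
We have $\dim A=g+r$, and $\dim A|_{F_\cH}=g(F_\cH)+1$ for each direction with $F_\cH\neq\emptyset$. If $h\in\cF$ separates the points of $\Phi(V)$, then $q_h$ is nondegenerate.
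\end{lemma}

\begin{proof}
Proposition \ref{prop:rigid}(1) for $\cF$ gives $\dim A=g+r$. If $F_\cH\neq\emptyset$, then $B^\cH_\gamma=d\cH/\gamma$ has dimension $r-1$. The same proposition then shows that $B^\cH$ has codimension $g(F_\cH)+1$ in $A$.

Let $C$ be a piece of a level set of $\cF$. By \eqref{eq:auto} and Proposition \ref{prop:rigid}(2), $1_C\gamma$ is a flow. This holds for all general $\gamma$, and so for all flows. Any two edges of $G$ lie on a common cycle, so $C=E$. Thus $\cS_\cF$ consists of constants, and \eqref{eq:kernel} shows that $q_h$ is nondegenerate.
\end{proof}

\begin{lemma}\label{lem:span}
The subspaces $K_\cH$ span $\Zb$.
\end{lemma}

\begin{proof}
Choose $f,h\in\cF$ such that $h$ separates the points of $\Phi(V)$, and $(f,h)$ maps each noncollinear triple in $\Phi(V)$ to a noncollinear triple in $\C^2$. Let $\mathsf m=q_h^{-1}q_f\in\operatorname{End}(\Zb)$. For $\omega\in\Zb$, the vector $f\omega-h\,\mathsf m\omega$ lies in $\Zb^\perp=\Zb$, so it is fixed by $\pi$. Hence
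\begin{equation}\label{eq:mn}
f\omega-h\,\mathsf m\omega-\mathsf n\omega=0\quad\text{in }M,\qquad\text{where }\mathsf n=\pi_f-\pi_h\mathsf m.
\end{equation}
The operators $\pi_f$ and $\pi_h$ are self-adjoint for both $q_f$ and $q_h$, so they commute with $\mathsf m$. Therefore $\mathsf n$ commutes with $\mathsf m$.

Let $N\neq0$ be a joint generalized eigenspace of $\mathsf m$ and $\mathsf n$, with eigenvalues $a$ and $a'$. By \eqref{eq:mn}, every vector in $(f(v)-h(v)\mathsf m-\mathsf n)N$ has zero component in $M_v$. This operator is invertible on $N$ unless $f(v)=ah(v)+a'$. So $N$ is supported on $X=\{v:f(v)=ah(v)+a'\}$, and $\Phi(X)$ lies on a line. Since $q_h$ is nondegenerate, $h$ is not constant on $X$. Pick $u,v\in X$ with $\Phi(u)\neq\Phi(v)$. All functions in $\cH=\cF_{uv}$ are constant on $X$, so $N\subset K_\cH$.
\end{proof}

\begin{lemma}\label{lem:D}
Let $\cH$ be a direction with $K_\cH\neq0$. Then $\partial(\sigma\beta)\in D_\cH$ for all $\sigma\in\cS_\cH$ and $\beta\in Z$, where
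\begin{enumerate}
\item $D_\cH=\partial\C^{F_\cH}$ if $F_\cH\neq\emptyset$;
\item $D_\cH=\C(1_u-1_v)$, for suitable vertices $u,v$ with $\cF_{uv}=\cH$, if $F_\cH=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (1), Proposition \ref{prop:rigid}(2) and \eqref{eq:auto} give the statement for general $\beta$, and so for all $\beta$.

In case (2) we have $B^\cH=A$, and $d\cH/\gamma$ is a hyperplane in $A_\gamma$. By \eqref{eq:auto}, the hypothesis of Proposition \ref{prop:rigid}(2) is one linear condition on $\sigma$. Hence
\begin{equation}\label{eq:rankone}
\dim\partial(\cS_\cH\gamma)\leq1 .
\end{equation}
Let the \textit{boundary} of a piece $C$ be the set of vertices incident to both $C$ and $E\setminus C$. Since $G$ is $2$-connected and $\gamma$ is general, this set is the support of $\partial(1_C\gamma)$. By \eqref{eq:rankone}, all pieces other than $E$ have the same boundary $U$, and $|U|\geq2$. In particular they all belong to one level set.

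Since $K_\cH\neq0$, some nonconstant $\rho\in\cS_\cH$ satisfies $\partial(\rho\gamma)=0$. If this level set had only two pieces, we would get $\partial(1_C\gamma)=0$ for both. So it has three distinct pieces $C_1,C_2,C_3$. Suppose that $u,v,w\in U$ are distinct. Let $\beta$ be the sum of a path from $u$ to $v$ in $C_1$, a path from $u$ to $w$ in $C_2$, and paths from $v$ and $w$ back to $u$ in $C_3$. Then $\partial(1_{C_1}\beta)$ and $\partial(1_{C_2}\beta)$ are linearly independent. The same is then true for $\gamma$, contrary to \eqref{eq:rankone}.

Thus $U=\{u,v\}$, and $\partial(\sigma\beta)$ is always a multiple of $1_u-1_v$. The vector $\rho\gamma\in\Zb$ is supported on $U$, so $\Phi(u)\neq\Phi(v)$ by the last part of Lemma \ref{lem:dims}. Hence $\cF_{uv}=\cH$.
\end{proof}

The next lemma applies to all functions on $V$, including those outside $\cF$.

\begin{lemma}\label{lem:cross}
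Let $\omega\in K_\cH$ and $\omega'\in K_{\cH'}$, where $\cH\neq\cH'$. Then $W_\xi(df/\gamma)(\gamma,\omega,\omega')=0$ for every $f\in\C^V$.
\end{lemma}

\begin{proof}
We may assume that $\omega$ and $\omega'$ are nonzero. We first show that $D_\cH\cap D_{\cH'}=0$. An element $\delta$ of this intersection is orthogonal to $\cH+\cH'=\cF$. If either direction is in case (2) of Lemma \ref{lem:D}, this forces $\delta=0$.

Otherwise, consider the map
\[
A^\perp\to\cF^\perp,\qquad y\mapsto\partial(y/\gamma).
\]
It is injective, because $x\mapsto Q_x\gamma$ maps $A$ onto $Z^*$ by Lemma \ref{lem:dims}. It sends $A^\perp\cap\C^{F_\cH}$ into $D_\cH\cap\cF^\perp$. By Lemma \ref{lem:dims}, both of these spaces have dimension $|F_\cH|-g(F_\cH)-1$. So $\delta$ has a preimage supported on $F_\cH$, and likewise one supported on $F_{\cH'}$. These sets are disjoint, so $\delta=0$.

By Lemma \ref{lem:D}, the vector $\partial(\omega\omega'/\gamma)$ lies in $D_\cH\cap D_{\cH'}$. Hence $K_\cH$ and $K_{\cH'}$ are orthogonal in each $M_v$, that is,
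\begin{equation}\label{eq:local}
(f_1K_\cH,\,f_2K_{\cH'})=0\qquad\text{for all }f_1,f_2\in\C^V .
\end{equation}
Choose $h\in\cF$ with $q_h$ nondegenerate, so that $M=\Zb\oplus h\Zb$. By Lemma \ref{lem:span} and \eqref{eq:local}, $M$ is the orthogonal sum of the spaces $K_\cH+hK_\cH$. The vector $f\omega$ is orthogonal to all the other summands, so it lies in $K_\cH+hK_\cH$. By Lemma \ref{lem:kernel}, $\pi_h$ preserves $K_\cH$. Thus $\pi f\omega\in K_\cH$, and similarly $\pi f\omega'\in K_{\cH'}$. Now apply \eqref{eq:pi2} and \eqref{eq:local}.
\end{proof}

\subsection{Excluding $K_4$ and $L_3$}\label{sec:minors}
In each nonempty $F_\cH$, choose a maximal forest and remove one edge from it. Call the result $S_\cH$, and let $S$ be a maximal forest in $\bigcup_\cH S_\cH$. These choices can be made independently of the general flow $\gamma$.

\begin{proposition}\label{prop:minors}
The graph $G/S$ is of hyperelliptic type and has at least $r+1$ vertices.
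\end{proposition}

\begin{proof}
By Lemma \ref{lem:dims}, summing over the nonempty $F_\cH$ gives
\[
|E\setminus S|\geq\sum_\cH\bigl(g(F_\cH)+1\bigr)=\sum_\cH\dim A|_{F_\cH}\geq\dim A=g+r.
\]
Since $G/S$ has genus $g$, it has at least $r+1$ vertices.

Suppose that $G/S$ has a $K_4$ or $L_3$ minor. Then there is a partition $V=V_1\sqcup\dots\sqcup V_m$ into sets inducing connected subgraphs, with each edge of each $S_\cH$ inside a part. Either $m=4$ and any two parts are joined by an edge, or $m=3$ and any two parts are joined by at least two edges. Call an edge between different parts a \textit{cross edge}.

Fix a direction $\cH$ with $K_\cH\neq0$. The map $\C^V\to\C^m$ that sums over each part sends $D_\cH$ into a line $\C(1_i-1_j)$. Indeed, in case (1) of Lemma \ref{lem:D} the space $D_\cH$ is spanned by the boundaries of the edges of $S_\cH$ and of one more edge, and case (2) is clear. Let $\rho\gamma$ represent an element of $K_\cH$, and let $k\neq i,j$. For every flow $\beta$, the net flux of $\rho\beta$ out of $V_k$ is then zero. Any two cross edges at $V_k$ lie on a cycle that uses no other cross edge at $V_k$. Hence
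\begin{equation}\label{eq:constant}
\rho\text{ is constant on the cross edges at $V_k$, for each }k\neq i,j.
\end{equation}

\emph{The case $m=4$.} Taking net flows between the parts defines a surjection $Z\to H_1(K_4,\C)$. By \eqref{eq:constant}, $\rho$ takes a single value $a$ on all cross edges that do not join $V_i$ to $V_j$. The image of $(\rho-a)\gamma$ is a flow on $K_4$ supported on one edge, so it is zero. By Lemma \ref{lem:span}, the image of $\gamma$ spans $H_1(K_4,\C)$, which is absurd.

\emph{The case $m=3$.} Let $Z_k$ be the space of flows that vanish on the cross edges at $V_k$, and let $Z_0$ be the space of flows that vanish on all cross edges. Let $\kappa(\beta)$ be the net flow of $\beta$ from $V_1$ to $V_2$. It equals the net flow from $V_2$ to $V_3$, and from $V_3$ to $V_1$. For general $\gamma$ with $\kappa(\gamma)\neq0$ we have
\[
Z/(Z_0+\C\gamma)=Z_1/Z_0\oplus Z_2/Z_0\oplus Z_3/Z_0 .
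\]
By \eqref{eq:constant}, each $K_\cH$ maps into a single summand. By Lemma \ref{lem:span}, each summand is spanned by the $K_\cH$ that map into it.

Let $f$ take the values $0,1,2$ on $V_1,V_2,V_3$. Let $x(\gamma)$ equal $df/\gamma$ on the cross edges and $0$ elsewhere. The alternating form $W_\xi(x(\gamma))(\gamma,\cdot,\cdot)$ has $\gamma$ in its radical, and also $Z_0$ by Lemma \ref{lem:area}. So Lemma \ref{lem:cross} gives
\begin{equation}\label{eq:offdiag}
W_\xi(x(\gamma))(\gamma,Z_k,Z_l)=0\qquad(1\leq k<l\leq3).
\end{equation}
By continuity, this holds for every flow $\gamma$ that is nonzero on all cross edges.

Any two parts are joined by at least two edges. So there is $\beta_k\in Z_k$ that is nonzero on every edge joining the two parts other than $V_k$. Choose a flow $\alpha$ with $\kappa(\alpha)=1$, and put $\gamma_t=\beta_1+\beta_2+\beta_3+t\alpha$. For small $t\neq0$, Equation \eqref{eq:offdiag} shows that $W_\xi(x(\gamma_t))(\gamma_t,\cdot,\cdot)$ vanishes on the span of $\beta_1,\beta_2,\beta_3,\gamma_t$. This span contains $\alpha$. Letting $t\to0$, we obtain
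\[
W_\xi(x(\gamma_0))(\gamma_0,\beta_3-\beta_1,\alpha)=0 .
\]
On the other hand, $x(\gamma_0)\gamma_0=df$ and $x(\gamma_0)(\beta_3-\beta_1)=dh$, where $h$ is the indicator function of $V_2$. By Lemma \ref{lem:area} the left side equals $\bk{\alpha}{[f,h]}=-2$, a contradiction.
\end{proof}

\subsection{The main theorem}
We now drop the standing assumptions on $G$ and $A$.

\begin{proposition}\label{prop:bound}
If $G$ is connected and $A\subset\C^E$ is null, then $\rk(A)\leq\mu(G)$.
\end{proposition}

\begin{proof}
Suppose that $e$ is a separating edge or belongs to a separating pair of edges. Then there is $y\in\C^E$ with $y_e=1$ and $Q_y=0$. By Proposition \ref{prop:formula} and Lemma \ref{lem:null}(2), the space $\{x-x_ey:x\in A\}$ is null for $G/e$. It has the same rank as $A$, and $\mu(G/e)\leq\mu(G)$. So we may assume that $G$ is $3$-edge-connected.

Let $r(A)=\min_{\gamma\in Z}\dim A_\gamma$, so that $\dim A\leq g+r(A)$. It suffices to find a forest $S$ such that $G/S$ is of hyperelliptic type and has at least $r(A)+1$ vertices, since then
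\[
\rk(G/S)=|E\setminus S|\geq g+r(A).
\]
We do this by induction on $|E|$. If $G$ has one vertex, then $r(A)=0$ and we take $S=\emptyset$.

Suppose that $G$ is the union of two subgraphs $G_1,G_2$ meeting in one vertex, each with at least one edge. The spaces $A_i=A|_{E(G_i)}$ are null by Lemma \ref{lem:null}(3), and $r(A)\leq r(A_1)+r(A_2)$. The union of the forests given by induction works, because $K_4$ and $L_3$ are $2$-connected.

Finally, let $G$ be $2$-connected. If some $x_e$ vanishes on $A_\gamma$ for general $\gamma$, then $A'=A\cap\{x_e=0\}$ is null for $G/e$ and $r(A')=r(A)$, so induction applies. Otherwise \eqref{eq:full} holds, and we use Proposition \ref{prop:minors}.
\end{proof}

\begin{theorem}\label{thm:main}
Let $G$ be a connected graph of genus $g\geq2$. Every Ceresa-Zharkov torsion subgroup $A\subset\Z^E$ satisfies $\rk(A)\leq\mu(G)$, and equality holds for some Ceresa-Zharkov trivial subgroup.
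\end{theorem}

\begin{proof}
The inequality follows from Lemma \ref{lem:null}(1) and Proposition \ref{prop:bound}. If the forest $S$ attains the maximum in the definition of $\mu(G)$, then $\rk(\Z^{E\setminus S})=\mu(G)$, and $\Z^{E\setminus S}$ is Ceresa-Zharkov trivial by Theorem \ref{thm:CL}.
\end{proof}

Note that $\mu(G)=\rk(G)$ only if $G$ is of hyperelliptic type. Indeed, the distinct nonzero forms $b_e^2$ are linearly independent, by reduction to the $3$-edge-connected case. So if $\rk(G/S)=\rk(G)$, then $G$ and $G/S$ have the same set of such forms, and hence the same Jacobians.

\begin{theorem}\label{thm:general}
Let $G$ be $3$-edge-connected of genus $g\geq2$, and let $A\subset\Z^E$ be a subgroup. Suppose that for every $F\subset E$ the projection of $A$ to $\Z^F$ has rank at least $\min(|F|,\,g(F)+2)$. Then $A$ is Ceresa-Zharkov torsion if and only if $G$ is of hyperelliptic type.
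\end{theorem}

\begin{proof}
One implication follows from Theorem \ref{thm:CL}. For the other, replace $A$ by the null space $A\otimes\C$. By Lemma \ref{lem:null}(3) we may assume that $G$ is $2$-connected. Let $\gamma$ be general and $F=F_\cF$. We have $\dim A\leq \dim A_\gamma+g$ and $B^\cF_\gamma=A_\gamma$, so Proposition \ref{prop:rigid}(1) gives $\dim A|_F\leq g(F)$. Since $G$ has no loops, the hypothesis forces $F=\emptyset$. Thus \eqref{eq:full} holds.

By Lemma \ref{lem:dims} and the hypothesis, each nonempty $F_\cH$ has exactly $g(F_\cH)+1$ edges. So every $S_\cH$ is empty, and $G$ is of hyperelliptic type by Proposition \ref{prop:minors}.
\end{proof}

\begin{example}\label{ex:loops}
Let $n\geq4$. A contraction of $K_n$ with at least four vertices contains $K_4$, while the contraction with parts of sizes $1,1,n-2$ is of hyperelliptic type. So $\mu(K_n)=g+2$.

A contraction of $L_k$ with at least three vertices has an $L_3$ minor, so $\mu(L_k)=g+1=k+2$. Here the bound is also attained by a group containing positive lengths. Let $e_i,e_i'$ be the edges from $i-1$ to $i$ modulo $k$, and use the tree $e_1,\dots,e_{k-1}$ with root $0$. Put $y_i=x_{e_i}b_{e_i}$ and $\beta_i=e_i-e_i'$. The functional $b=b_{e_i}+b_{e_i'}$ does not depend on $i$, and
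\[
W=\sum_{i<j<k}b\wedge y_i\wedge y_j,\qquad b\wedge y_j=b_{e_j'}\wedge Q_x\beta_j .
\]
If $x_{e_i}=x_{e_i'}$, then $2y_i\equiv Q_x\beta_i$ modulo $b$. Imposing this for $i\leq k-2$ gives $2W=\sum_{i<j<k}b_{e_j'}\wedge Q_x\beta_i\wedge Q_x\beta_j$. These $k-2$ equations therefore define a Ceresa-Zharkov torsion group of rank $k+2$.
\end{example}

\subsection{Relation to the tropical Ceresa cycle}
Let $\Gamma=(G,c)$ with $c\in\R_{>0}^E$, so that $\Jac(\Gamma)=Y_\R/Q_cH_1(G,\Z)$. We use Zharkov's algebraic equivalence \cite[\S3]{Zharkov}, and work with chains of framed affine simplices $n\otimes(u_0,\dots,u_q)$ in $\Jac(\Gamma)$, where $n\in Y$, as in \cite{Ritter}. Call a framed triangle \textit{flat} if its sides and its framing lie in a rational subspace of $Y_\R$ of dimension at most $2$.

By \cite[Lemma 4]{Zharkov}, an algebraically trivial $1$-cycle bounds a chain whose cells are projections of rational $2$-cells, with tangent framings. After triangulating, and adding degenerate triangles to account for subdivided or reversed edges, we see that it bounds a sum of flat triangles. The proof below evaluates Zharkov's determinantal form after applying a $\Q$-linear map to the lengths. Similar refinements, with values in symmetric powers of the group of periods, occur in Kontsevich's approach to the tropical Hodge conjecture; see \cite{ZharkovWeil}.

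\begin{corollary}\label{cor:tropical}
If the entries of $Q_c$ in an integral basis span a $\Q$-vector space of dimension greater than $\mu(G)$, then no nonzero multiple of $\Gamma-\Gamma^-$ is algebraically equivalent to zero in $\Jac(\Gamma)$.
\end{corollary}

\begin{proof}
A $\Q$-linear map $\lambda:\R\to\Q$ induces $\lambda:Y_\R\to Y_\Q$. Define
\[
\Theta_\lambda\bigl(n\otimes(u_0,u_1,u_2)\bigr)=n\wedge\lambda(u_1-u_0)\wedge\lambda(u_2-u_0).
\]
This vanishes on boundaries and on flat triangles. The second homology is $Y\otimes\wedge^2H_1(G,\Z)$, and $\Theta_\lambda$ sends the framed torus $n\otimes(\alpha\wedge\alpha')$ to $2n\wedge Q_{\lambda c}\alpha\wedge Q_{\lambda c}\alpha'$.

Put $P_v=P_v(c)$ and $l_e=Q_cz_e$. By \eqref{eq:P}, the Abel-Jacobi image of $\Gamma$ is the chain $\sum_eb_e\otimes(P_{e^-},P_{e^+}+l_e)$. Let
\[
\Delta=\sum_eb_e\otimes\bigl((0,P_{e^-},P_{e^+}+l_e)-(0,l_e,P_{e^+}+l_e)\bigr),\qquad R=\sum_eb_e\otimes(0,l_e).
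\]
The signed sum of the $b_e$ at each vertex is zero, so $\partial\Delta=\Gamma-R$. Equation \eqref{eq:P} gives $\Theta_\lambda(\Delta)=-W(\lambda c)$, and inversion changes the sign of $\Theta_\lambda$. Also, $R-R^-$ bounds the flat chain $\sum_eb_e\otimes((0,l_e,0)+(0,0,0))$. Thus $\Gamma-\Gamma^-$ bounds a chain on which $\Theta_\lambda$ equals $-2W(\lambda c)$ for every $\lambda$.

Suppose that $m(\Gamma-\Gamma^-)$ is algebraically trivial, with $m\neq0$. Subtracting a flat chain with the same boundary, we get one $2$-cycle on which $\Theta_\lambda$ equals $-2mW(\lambda c)$ for every $\lambda$. Its homology class provides a $\xi$ such that $W_\xi(\lambda c)=0$ for all $\lambda$. The vectors $\lambda c$ form a subspace of $\Q^E$, and its complexification $A$ is therefore null. But $\rk(A)$ is the dimension of the $\Q$-span of the entries of $Q_c$, which contradicts Proposition \ref{prop:bound}.
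\end{proof}

\end{document}
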